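\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathbb{M}}

\title[A short proof of Sun's theorem]{A short proof of Sun's theorem on virtual homological spectral radius and mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun proved that the existence of a virtual homological eigenvalue of modulus greater than $1$ for a pseudo-Anosov map depends only on the commensurability class of its mapping torus, and is detected by Mahler measures of Alexander polynomials. We give a short proof using only elementary topology, localization and Jensen's formula.
\end{abstract}

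\maketitle

\section{Introduction}

A pseudo-Anosov map $\phi:S\to S$ stretches curves exponentially, but this need not be visible in homology. Write $\rho(\phi)$ for the spectral radius of $\phi_*$ on $H_1(S;\C)$. It can equal $1$, although the dilatation never does. Lifting $\phi$ to a finite cover may increase $\rho$, but McMullen \cite{McM2} showed that the values obtained in this way can stay bounded away from the dilatation. He asked the following (see \cite{Ko1}).

\begin{que}\label{question}
Must a pseudo-Anosov map $\phi$ have a lift $\tilde\phi$ to a finite cover with $\rho(\tilde\phi)>1$?
\end{que}

Following Sun \cite{Su}, we call the existence of such a lift the {\it spectral lifting property}. Sun characterized it in terms of the mapping torus $M_\phi$, and the purpose of this note is to reprove his result. Below, $\Delta_N$ is the multivariable Alexander polynomial of $N$ and $\M$ is the Mahler measure; definitions are recalled in Section \ref{prelim}.

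\begin{thm}[{\cite[Theorem 1.2]{Su}}]\label{main}
For a pseudo-Anosov map $\phi:S\to S$, the following conditions are equivalent.
\begin{enumerate}
\item The map $\phi$ has the spectral lifting property.
\item Some finite cover $N$ of $M_\phi$ satisfies $\M(\Delta_N)>1$.
\item The monodromy of every fibered structure on every finite cover of $M_\phi$ has the spectral lifting property.
\end{enumerate}
\end{thm}

Question \ref{question} has since been answered affirmatively by Liu \cite{Li}, and independently by Hadari \cite{Ha} for surfaces with boundary. These results are much harder than Theorem \ref{main}. Liu's argument, for instance, uses virtual specialness to verify (2) and then passes to (1). We use neither result.

Sun's proof has two separate halves. To get from an eigenvalue to the Mahler measure, it invokes Boyd's classification \cite{Bo} of integer polynomials of Mahler measure $1$. To get back, it invokes a product formula for Alexander polynomials of abelian covers \cite{DY}. Both halves also rely on specialization formulas for twisted Alexander polynomials \cite{FV}, which depend on the first Betti number, the character and the boundary.

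Two observations make all three inputs unnecessary. First, once the monodromy is isotoped to fix a disc and $t-1$ is inverted, a single matrix describes both the Alexander module and the homology of a sequence of finite covers of the fiber, with no case distinctions. Second, $\log\M(\Delta_N)$ is then the integral of a continuous {\it nonnegative} function on a torus. Such an integral is positive exactly when the function is positive at a torsion point, and this gives both halves at once. The argument applies to any surface automorphism, pseudo-Anosov or not.

Several ingredients come from earlier work. The matrix is a Magnus matrix, and the relation of such matrices to Alexander polynomials and twisted homology is classical; see \cite{Fr, McM1, Ko2}. Their values at roots of unity are used to study finite abelian covers by Band and Boyland \cite{BB}, Koberda \cite{Ko2} and Hadari \cite[Section 2]{Ha}. Sun already integrates over the variable of the fibration and approximates by torsion points, in the second half of his proof. Lemma \ref{covers} and the final argument with a common cover are also adapted from \cite{Su}. All of these steps are proved below.

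\section{Preliminaries}\label{prelim}

We fix notation and prove two elementary lemmas, one on covers and one on the Mahler measure.

\subsection{Surface Automorphisms}

A {\it surface automorphism} $(\Sigma,\psi)$ is an orientation preserving homeomorphism $\psi$ of a compact connected orientable surface $\Sigma$, possibly with boundary. All covers are connected. A {\it finite cover} of $(\Sigma,\psi)$ is a finite cover of $\Sigma$ together with a lift of $\psi$. The mapping torus is
$$M_\psi=(\Sigma\times\R)/\langle T\rangle,\qquad T(y,s)=(\psi(y),s+1).$$
A {\it fibered structure} on an orientable $3$-manifold is an identification with some $M_\psi$, and $\psi$ is its {\it monodromy}. (A fibration with disconnected fiber is treated through the first return map of one component.)

A finite cover of $(\Sigma,\psi)$ gives a finite cover of $M_\psi$. In the other direction, every finite cover $N'$ of $M_\psi$ has the form
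$$N'=(\Sigma'\times\R)/\langle T'\rangle,\qquad T'(y,s)=(\psi'(y),s+l).$$
Here $\Sigma'$ is the finite cover of $\Sigma$ with $\pi_1(\Sigma')=\pi_1(\Sigma)\cap\pi_1(N')$, and $\psi'$ is a lift of $\psi^l$ for some $l\geq1$. We call this the {\it induced} fibered structure on $N'$. The construction is transitive in towers of covers.

Note also that if $\Sigma'\to\Sigma$ is any cover for which $\Sigma'\times\R\to M_\psi$ is regular, then $T$ lifts to a deck transformation of $\Sigma'\times\R$. Every such lift has the form $(y,s)\mapsto(\tilde\psi(y),s+1)$, where $\tilde\psi$ is a lift of $\psi$.

\begin{lem}\label{covers}
Let $\psi'$ be the induced monodromy of a finite cover $N'\to M_\psi$.
\begin{enumerate}
\item[(a)] If $\rho(\psi)>1$, then $\rho(\psi')>1$.
\item[(b)] If $\rho(\psi')>1$, then $\psi$ has the spectral lifting property.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The surjection $H_1(\Sigma';\C)\to H_1(\Sigma;\C)$ intertwines $\psi'_*$ with $\psi_*^l$, so $\rho(\psi')\geq\rho(\psi)^l$.

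(b) By (a), we may replace $N'$ by a further finite cover, and so assume that $N'\to M_\psi$ is regular, of degree $n$ say. Then $\pi_1(\Sigma')$ is an intersection of two normal subgroups of $\pi_1(M_\psi)$, so $\Sigma'\times\R\to M_\psi$ is regular. Lift $T$ to a deck transformation $\tilde T(y,s)=(\tilde\psi(y),s+1)$. Since $\langle T'\rangle$ is normal of index $n$ in the deck group, $\tilde T^n=(T')^j$ for some $j$. Comparing coordinates gives $j=n/l>0$ and $\tilde\psi^n=(\psi')^j$. Hence $\rho(\tilde\psi)>1$.
\end{proof}

\subsection{Alexander Polynomials of $3$-manifolds}

Let $A$ be a module over a Noetherian unique factorization domain, finitely presented with $m$ generators. Its {\it order} is the greatest common divisor of the $m\times m$ minors of the presentation matrix. Up to a unit, it does not depend on the presentation. Orders commute with localization, because presentations and greatest common divisors do.

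For a compact $3$-manifold $N$, let $H=H_1(N;\Z)/\mathrm{Tor}$, and let $\hat N$ be the cover corresponding to the kernel of $\pi_1(N)\to H$. The {\it multivariable Alexander polynomial} $\Delta_N$ is the order of the $\Z[H]$-module $H_1(\hat N;\Z)$.

\subsection{The Mahler Measure}

Give the torus $\T^n=(S^1)^n\subset\C^n$ its Haar probability measure, with $\T^0$ a point. A nonzero Laurent polynomial $P$ in $n$ variables has {\it Mahler measure}
$$\M(P)=\exp\int_{\T^n}\log|P|.$$
This quantity is multiplicative and is unchanged by automorphisms of the torus. Jensen's formula says that $\M(t-\lambda)=\max\{1,|\lambda|\}$ for $\lambda\in\C$. In particular, signs, monomials and powers of $t-1$ do not affect $\M$.

Put $R=\Z[z_1^{\pm1},\dots,z_d^{\pm1}]$, where $d\geq0$. A matrix $F$ over $R$ can be evaluated at any $z\in\T^d$, giving a complex matrix $F(z)$.

\begin{lem}\label{jensen}
For a square matrix $F$ over $R$, we have $\M(\det(tI-F))>1$ if and only if $F(\zeta)$ has an eigenvalue of modulus greater than $1$ for some torsion point $\zeta\in\T^d$.
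\end{lem}

\begin{proof}
Let $h(z)=\sum_\lambda\log\max\{1,|\lambda|\}$, summed over the eigenvalues of $F(z)$ with multiplicity. Integrating first in $t$ and applying Jensen's formula, we get
$$\log\M(\det(tI-F))=\int_{\T^d}h.$$
The function $h$ is nonnegative. It is continuous, since the roots of a monic polynomial of fixed degree depend continuously on its coefficients. So the integral is positive if and only if the open set $\{h>0\}$ is nonempty. As torsion points are dense, this holds if and only if $\{h>0\}$ contains one.
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem rests on the following proposition, which compares a property of the $3$-manifold with a property of any one of its monodromies.

\begin{prop}\label{criterion}
Every surface automorphism $(\Sigma,\psi)$ has finite covers $(\Sigma_k,\psi_k)$, $k\geq1$, with $(\Sigma_1,\psi_1)=(\Sigma,\psi)$, such that $N=M_\psi$ satisfies
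$$\M(\Delta_N)>1\quad\Longleftrightarrow\quad\rho(\psi_k)>1\ \text{ for some }k\geq1.$$
\end{prop}

\begin{proof}
An isotopy of $\psi$ does not change $N$, and it lifts to covers. Since $\psi$ preserves orientation, we may therefore assume that it is the identity on a closed disc $D$ in the interior of $\Sigma$. Let $\Sigma^\circ=\Sigma\setminus\mathrm{int}\,D$, and choose $x\in\partial D$.

\smallskip
{\it The covers.}
Let $K\cong\Z^d$ be the image of $\pi_1(\Sigma)$ in $H=H_1(N;\Z)/\mathrm{Tor}$, and identify $\Z[K]$ with $R$. The cover $\hat N\to N$ factors through $\Sigma\times\R$, so $\hat N=\Sigma_0\times\R$, where $\Sigma_0\to\Sigma$ is regular with deck group $K$. Choose $x_0\in\Sigma_0$ over $x$. Among the lifts of $T$, let $t\in H$ be the one given by
$$t(y,s)=(\psi_0(y),s+1)\quad\text{with}\quad\psi_0(x_0)=x_0.$$
Then $H=K\times\langle t\rangle$ and $\Z[H]=R[t^{\pm1}]$. Since $H$ is abelian, $\psi_0$ commutes with $K$. So $\psi_0$ fixes every point over $x$, and hence every point over $D$.

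For $k\geq1$, let $\Sigma_k=\Sigma_0/kK$, and let $\psi_k$ be the map induced by $\psi_0$. These are finite covers of $(\Sigma,\psi)$, and $k=1$ gives $(\Sigma,\psi)$ itself. For every $k\geq0$, the group $H$ acts on $\Sigma_k$, with $t$ acting as $\psi_k$. Denote the preimages of $\Sigma^\circ$, $D$ and $x$ in $\Sigma_k$ by $\Sigma_k^\circ$, $D_k$ and $X_k$.

\smallskip
{\it The matrix.}
The surface $\Sigma^\circ$ deformation retracts to a bouquet of, say, $m$ circles based at $x$. For every $k\geq0$, lifting these circles at the image of $x_0$ gives a basis of $H_1(\Sigma_k^\circ,X_k;\Z)$ over $\Z[K/kK]$. For $k=0$, the element $t$ acts on this free $R$-module by a matrix $F\in GL(m;R)$. The projection $\Sigma_0\to\Sigma_k$ is $H$-equivariant and matches the bases, so for $k\geq1$ the element $t$ acts by the reduction of $F$.

Now consider the $\Z[H]$-linear maps induced by inclusion,
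$$H_1(\Sigma_k;\Z)\longleftarrow H_1(\Sigma_k^\circ;\Z)\longrightarrow H_1(\Sigma_k^\circ,X_k;\Z).$$
By excision and the exact sequences of the pairs, the left map is surjective with kernel a quotient of $H_2(D_k,\partial D_k;\Z)$, and the right map is injective with cokernel a submodule of $H_0(X_k;\Z)$. Both modules are annihilated by $t-1$, because $\psi_k$ is the identity on $D_k$. So both maps become isomorphisms when $t-1$ is inverted. For all $k\geq0$ we obtain
\begin{equation}\label{key}
H_1(\Sigma_k;\Z)\big[\tfrac1{t-1}\big]\ \cong\ \Z[K/kK]^m\big[\tfrac1{t-1}\big],
\end{equation}
where $t$ acts on $\Z[K/kK]^m$ by $F$.

\smallskip
{\it The case $k=0$.}
We have $H_1(\Sigma_0;\Z)=H_1(\hat N;\Z)$, whose order is $\Delta_N$. The $R[t^{\pm1}]$-module $R^m$, with $t$ acting by $F$, has presentation matrix $tI-F$. By \eqref{key}, the polynomials $\Delta_N$ and $\det(tI-F)$ agree up to a unit of $\Z[H][\frac1{t-1}]$. Since $t-1$ is prime in $\Z[H]$, such a unit has the form $\pm g(t-1)^j$ with $g\in H$ and $j\in\Z$. Thus $\Delta_N\neq0$ and
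$$\M(\Delta_N)=\M(\det(tI-F)).$$

\smallskip
{\it The case $k\geq1$.}
Tensor \eqref{key} with $\C$. On a finite dimensional vector space, inverting $t-1$ just deletes the generalized $1$-eigenspace of $t$. Moreover, the characters of $K/kK$ are the points $\zeta\in\T^d$ with $\zeta^k=1$, and they split $\C[K/kK]^m$ into copies of $\C^m$ on which $t$ acts by $F(\zeta)$. So, apart from $1$, the eigenvalues of $\psi_k$ on $H_1(\Sigma_k;\C)$ are exactly those of the matrices $F(\zeta)$ with $\zeta^k=1$.

\smallskip
With these two identifications, the asserted equivalence is Lemma \ref{jensen}.
\end{proof}

It remains to apply Proposition \ref{criterion} to different fibered structures.

\begin{proof}[Proof of Theorem \ref{main}]
(1) implies (2): Let $(\tilde S,\tilde\phi)$ be a finite cover of $(S,\phi)$ with $\rho(\tilde\phi)>1$. Its mapping torus $N$ finitely covers $M_\phi$, and Proposition \ref{criterion} with $k=1$ gives $\M(\Delta_N)>1$.

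\medskip
(2) implies (3): Apply Proposition \ref{criterion} to the fibered structure on $N$ induced from $M_\phi$. It gives a finite cover $N_1$ of $N$ with a monodromy of spectral radius greater than $1$.

Let $N'=M_\psi$ be any finite cover of $M_\phi$ with any fibered structure, and let $N_2$ be a finite cover of both $N_1$ and $N'$. Then $N_2$ has two induced fibered structures. The one coming from $N_1$ has monodromy of spectral radius greater than $1$ by Lemma \ref{covers}(a), so $\M(\Delta_{N_2})>1$ by Proposition \ref{criterion}. Now apply the proposition to the one coming from $N'$. It gives a finite cover of $N_2$ on which the monodromy induced from $N'$ has spectral radius greater than $1$. By Lemma \ref{covers}(b), $\psi$ has the spectral lifting property.

\medskip
(3) implies (1): Apply (3) to $M_\phi$ with its defining fibered structure.
\end{proof}

\end{document}
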